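# A complete graphical criterion for the full law when missingness depends on recorded values and may be monotone

Claude

*Autonomous unpublished manuscript*

## Abstract

In a study with missing data, the *full law* is the joint distribution of the study variables and the indicators of which variables were recorded. A necessary and sufficient graphical condition for its identification is known when recorded values affect nothing else and every pattern of missingness can occur. Longitudinal studies often violate both restrictions. For example, a physician orders a test after reading an earlier result, and a patient lost to follow-up misses all later tests. Here we remove both restrictions. We define a *masking path* and show that its absence is necessary for identification in every diagram. We show that its absence is also sufficient under a condition that holds in three settings: diagrams without monotonicity constraints, diagrams without unmeasured variables, and ordinary dropout with arbitrary unmeasured common causes. The criterion can be checked in polynomial time, and an explicit recursion recovers the full law.

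## 1 Introduction

The full law determines the distribution of the missing values given the recorded ones in every pattern of missingness. For example, in a prostate cancer trial it determines the distribution of an unmeasured tumor marker among patients who missed a visit. Its identifiability is therefore closely tied to the validity of multiple imputation (Karvanen and Tikka, 2024).

Assumptions about missingness can be represented by directed acyclic graphs (Mohan et al., 2013). These contain each underlying variable, its response indicator, and a *proxy* holding the value recorded. Bhattacharya et al. (2019) gave a sound identification algorithm and showed that a structure called a colluder prevents identification of the full law. Nabi et al. (2020) gave a necessary and sufficient condition, which also allows unmeasured variables.

That condition has two limitations. First, proxies must have no children, as noted by Nabi et al. (2025, Supplement S3). This excludes missingness that depends on recorded values, as in the permutation model of Robins (1997). Second, all patterns must have positive probability, which excludes loss to follow-up. Tikka and Karvanen (2024) showed that such monotonicity constraints can both create and destroy identification, and gave conditions for each. To our knowledge, no necessary and sufficient condition has been available in either setting.

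Here we give one criterion that settles both problems. The argument has a parallel in the analysis of competing events by Young et al. (2020). They show that an event may be handled either as a censoring event, to be eliminated, or as a time-varying covariate in the g-formula (Robins, 1986). They also use the deterministic consequences of the event to remove terms from that formula, and we follow them in this. In our argument, for each pattern of missingness, one nonresponse is eliminated, earlier ones are kept as covariates, and the later ones, which are forced, drop out. In a suitable order of the patterns, each step then needs only the results of previous steps.

Sections 2 and 3 describe the data and the model. Section 4 defines masking paths, and Section 5 gives the criterion and the identifying recursion. Section 6 presents examples, and Section 7 provides a discussion. Proofs are in Appendices A and B.

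## 2 Observed data structure

Let $V$ be a vector of study variables, each with finitely many and at least two values. Its components $X_1,\dots,X_n$ may be missing, and any others are always observed. Let $R_j=1$ if $X_j$ is recorded and $R_j=0$ otherwise. The proxy $X_j^*$ equals $X_j$ if $R_j=1$ and equals "?" otherwise.

We describe a value of $R=(R_1,\dots,R_n)$ by its *pattern* $Z=\{j:R_j=0\}$, and write $p(v,Z)$ for the full law. Let $v_Z=(x_j:j\in Z)$, and let $v_{-Z}$ denote the remaining components of $v$. The observed law is

$$p_{\rm obs}(v_{-Z},Z)=\sum_{v_Z}p(v,Z). \tag{1}$$

The full law is *identified* in a model if no two distinct full laws in the model have the same observed law. The marginal $p(v)$ is called the *target law*.

## 3 Diagrams when recorded values have effects

Let $\mathcal G$ be a directed acyclic graph on the components of $V$ and $R$, the proxies, and finitely valued unmeasured variables $U_i$. The parents of $X_j^*$ are $X_j$ and $R_j$, and the $U_i$ have no parents. We make no other restriction. In particular, indicators and proxies may affect later study variables, such as treatment.

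The edges $X_j\to R_k$ and $X_j^*\to R_k$ have different meanings. The first lets $R_k$ depend on $X_j$ whether or not it was recorded. The second lets $R_k$ depend on $R_j$, and on $X_j$ only if it was recorded.

Some edges between indicators may be declared *absorbing*, written $R_j\Rightarrow R_k$. For a set of indices $J$, let $\mathrm{cl}(J)$ consist of $J$ and all indices reachable from $J$ along absorbing edges. A pattern $Z$ is *admissible* if $\mathrm{cl}(Z)=Z$.

The model of $\mathcal G$ consists of the full laws that satisfy three assumptions.

1. **Factorization.** For some distributions of the $U_i$ and some conditional distributions of each vertex given its parents,
$$p(v,Z)=\sum_u\prod_i p(u_i)\prod_{w\in V\cup R}p\{w\mid \mathrm{pa}(w)\}, \tag{2}$$
with the proxies evaluated at $(v,Z)$.

2. **Absorption.** If $R_j\Rightarrow R_k$, the factor for $R_k$ in (2) puts probability one on $R_k=0$ whenever $R_j=0$. Hence only admissible patterns occur.

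3. **Positivity.** If $p(v,Z)>0$, then $p(v,W)>0$ for every admissible $W\subseteq Z$.

Positivity is weaker than the usual requirement that every admissible pattern be possible for every $v$. It allows deterministic relations among the study variables, such as those created by competing events. It also allows patients who have died to be no longer at risk of loss to follow-up. Our results are unchanged if we instead require $p(v,Z)>0$ for all $v$ and all admissible $Z$.

For an indicator $w=R_k$, let $M(w)=\{j\ne k:k\in\mathrm{cl}(j)\}$. For $w\in V$, let $M(w)=\varnothing$. We say that $w$ is *forced* in an admissible pattern $Z$ if $M(w)\cap Z\ne\varnothing$, and *free* otherwise. An indicator that equals zero may be either forced or free.

## 4 Definition of a masking path

The *reduced diagram* has vertices $V\cup R$ and is constructed as follows:

- keep the edges of $\mathcal G$ among these vertices;
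- replace each edge $X_j^*\to w$ by $R_j\to w$;
- draw $a\leftrightarrow b$ whenever $a$ and $b$ share an unmeasured parent.

A *district* is a maximal set of vertices connected by bidirected edges. A *collider path* is a path on which both edges at every interior vertex have an arrowhead at that vertex. A single edge is a collider path.

We now give the central definition:

> A *masking path* is a collider path in the reduced diagram between $R_j$ and $X_l$, for some $l\in\mathrm{cl}(j)$, that has no interior vertex $R_k$ with $k\in\mathrm{cl}(j)$.

Such a path links a nonresponse to a value that it hides, and avoids the indicators that the nonresponse forces to zero.

To look for masking paths from $R_j$, delete the indicators $R_k$ with $k\in\mathrm{cl}(j)\setminus\{j\}$. Then check whether some district of the remaining graph, together with its parents, contains both $R_j$ and some $X_l$ with $l\in\mathrm{cl}(j)$. This takes polynomial time.

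We need one further condition when absorbing edges and unmeasured variables occur together. Call an ordering of $V\cup R$ *temporal* if each vertex follows all of its ancestors in $\mathcal G$. Call $\mathcal G$ *nested* if it has a temporal ordering in which

$$M(a)\subseteq M(b)\quad\text{whenever $a$ precedes $b$ in the same district.} \tag{3}$$

A diagram is nested in each of the following cases:

- **(a)** There are no absorbing edges.
- **(b)** No indicator with an absorbing parent has an unmeasured parent. This includes all diagrams without unmeasured variables.
- **(c)** Missingness is *dropout*: $R_1\Rightarrow\cdots\Rightarrow R_n$, and no indicator or proxy has a child in $V$. Unmeasured common causes are unrestricted.

In cases (a) and (b), every vertex with $M(w)\neq\varnothing$ is alone in its district. In case (c), place $V$ first and then $R_1,\dots,R_n$.

## 5 Identification of the full law

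### 5.1 The criterion

Our main result, proved as Theorems 1 and 2 in the appendices, is the following.

> **In a nested diagram, the full law is identified if and only if there is no masking path. In any diagram, a masking path prevents identification.**

Three special cases are proved as corollaries in Appendix B.

1. **Recorded values.** Without absorbing edges, the full law is identified if and only if the reduced diagram has no collider path between any $R_j$ and $X_j$. When proxies have no children, this is the condition of Nabi et al. (2020). Thus, for identifiability, an edge out of a proxy counts only as an edge out of its indicator.

2. **Monotone missingness.** Suppose that no indicator or proxy has a child in $V$, and no indicator has an unmeasured parent. Then there are exactly two obstructions, both with $l\in\mathrm{cl}(j)$:
$$X_l\to R_j,\qquad\text{and}\qquad R_j\to R_k\leftarrow X_l\ \text{ with } k\notin\mathrm{cl}(j),$$
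where edges are read in the reduced diagram. The first is the self-censoring path of Tikka and Karvanen (2024). The second generalizes the colluder, which is the case $l=j$.

3. **Dropout.** In case (c), the absence of masking paths is also necessary and sufficient for identification of the target law.

### 5.2 The identifying recursion

Suppose that $\mathcal G$ is nested and has no masking path. Fix a temporal ordering that satisfies (3), and number the indicators in that order. The *history* of a vertex consists of the values of all vertices that precede it. Let $g_w(v,Z)$ be the conditional probability of the value of $w$ given its history, evaluated at $(v,Z)$.

Let $T_w$ be the district of $w$ in the part of the reduced diagram induced by $w$ and its predecessors. With parents taken in the reduced diagram, define

$$A_w=\{l:X_l\in T_w\cup\mathrm{pa}(T_w)\},\qquad B_w=\{j:R_j\in T_w\cup\mathrm{pa}(T_w)\}.$$

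For admissible $Z$, let $Z_w=\mathrm{cl}(Z\cap B_w)$. This is the smallest admissible pattern that agrees with $Z$ on $B_w$.

We process the admissible patterns lexicographically: $W\prec Z$ if the smallest index on which they differ belongs to $Z$. The first pattern is $\varnothing$, and $p(v,\varnothing)$ is observed.

For $Z\ne\varnothing$, let $k$ be the largest index in $Z$ such that $R_k$ is free. Such an index exists because the smallest element of $Z$ is free. The event $R_k=0$ is the censoring event that we eliminate at this step. Among the free vertices equal to or later than $R_k$, call $w$ *new* if $Z_w=Z$ and *old* otherwise. Put

$$\gamma_w=\begin{cases}g_w/(1-g_w)&\text{if } w=R_k,\\ g_w&\text{otherwise.}\end{cases}$$

Call $v$ *eligible* if $p(v,W)>0$ for every admissible $W\subsetneq Z$. Set $K_Z(v)=0$ for ineligible $v$. For eligible $v$, set

$$K_Z(v)=\Pr[\text{history of }R_k\text{ as in }(v,Z),\ R_k=1]\prod_{w\ \rm old}\gamma_w(v,Z_w). \tag{4}$$

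We show in Appendix A that $K_Z$ depends only on $p(\cdot,W)$ for $W\prec Z$, and that

$$p(v,Z)=p_{\rm obs}(v_{-Z},Z)\,\frac{K_Z(v)}{\sum_{v_Z}K_Z(v)}, \tag{5}$$

with $0/0=0$. The new factors need not be known, because they do not involve the missing values and cancel in (5).

## 6 Examples

### 6.1 Missingness that depends on a recorded value

Let the distribution of $(X_1,X_2,X_3)$ be unrestricted, and let the edges into the indicators be

$$X_3\to R_1,\qquad X_1^*\to R_2\leftarrow X_3,\qquad R_2\to R_3\leftarrow X_1 .$$

In general, $R_1$ and $X_1$ are dependent given the other study variables and indicators. The independence used by Nabi et al. (2020) therefore fails. There is nevertheless no masking path, and Table 1 gives the recursion for a positive law.

**Table 1.** The function $K_Z$ for each nonempty pattern, in the order of computation. Here $\pi_r=\Pr[R_3=1\mid R_2=r,X_1=x_1]$.

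| $Z$ | $K_Z(x)$ |
|---|---|
| $\{3\}$ | $p(x,\varnothing)$ |
| $\{2\}$ | $\Pr[X=x,R_1=1,R_2=1]$ |
| $\{2,3\}$ | $p(x,\{2\})$ |
| $\{1\}$ | $\Pr[X=x,R_1=1]\,\pi_1$ |
| $\{1,3\}$ | $p(x,\{1\})\,(1-\pi_1)/\pi_1$ |
| $\{1,2\}$ | $\Pr[X=x,R_1=0,R_2=1]\,\pi_0$ |
| $\{1,2,3\}$ | $p(x,\{1,2\})\,(1-\pi_0)/\pi_0$ |

The step for $\{1\}$ uses the result for $\{2,3\}$, a pattern with more missing values.

### 6.2 Loss to follow-up with intermittent missingness

Let $X_1$ be disease status at a visit, and let $R_1$ indicate that the patient is still followed. Let $X_2$ be a blood test and $X_3$ a symptom score. Suppose that the edges into the indicators are

$$R_1\Rightarrow R_2,\qquad R_1\Rightarrow R_3,\qquad X_1\to R_2\leftarrow X_3,\qquad X_2^*\to R_3 .$$

The colluder $R_1\to R_2\leftarrow X_1$ is not a masking path, because $2\in\mathrm{cl}(1)$. There is no other masking path, so the full law is identified.

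Now suppose that symptoms are recorded only for patients who had the blood test, so that $R_2\Rightarrow R_3$. Then $X_3\to R_2$ is a masking path, and identification fails.

## 7 Discussion

We have characterized identification of the full law when recorded values have effects, when missingness is monotone, and when both occur in a nested diagram.

Recovering one pattern from others is an established device. It appears in the permutation model (Robins, 1997), in models without self-censoring (Shpitser, 2016; Sadinle and Reiter, 2017), and in pattern graphs (Chen, 2022). Our contribution is to show that, in lexicographic order, every remaining factor is either already identified or free of the missing values, and that the graphical condition ensuring this is also necessary.

The result has limits. When absorbing edges and unmeasured variables are combined in a diagram that is not nested, the criterion is necessary but need not be sufficient (Appendix B). We do not give a complete criterion for those diagrams. Restrictions beyond the diagram, such as rank conditions or known deterministic relations among study variables, may restore identification. Finally, the target law or a particular risk can be identified when the full law is not. For recent work on the target law, see Guo and Nabi (2026) and arXiv:2612.11242.

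## Appendix A. Identification proofs

We use the notation of Section 5.2. The first lemma is the district factorization of Tian and Pearl (2002), with proxies allowed as parents.

**Lemma 1.** *For each $w$, the conditional probability $g_w$ has a version, defined for all $(v,Z)$, such that:*

*(i) $g_w(v,Z)$ depends on $Z$ only through $Z\cap B_w$;*

*(ii) if $A_w\cap Z=\varnothing$, then $g_w(v,Z)$ does not depend on $v_Z$.*

**Proof:** Sum (2) over the vertices later than $w$, starting with the last. Because the ordering is temporal, each summation removes one factor. The joint law of $w$ and its history is therefore (2) with the later factors omitted.

If an unmeasured variable has a child in $T_w$, all of its children among $w$ and its predecessors lie in $T_w$. The sum over $u$ thus splits into a product $QQ'$, where $Q$ contains the factors of the vertices in $T_w$. The term $Q'$ does not involve $w$. Define $g_w=Q/\sum_wQ$, with value zero if the denominator vanishes. This equals the conditional probability whenever the history has positive probability.

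The function $Q$ involves only the vertices of $T_w$ and their parents in $\mathcal G$ other than the $U_i$. Every indicator among these, and the indicator of every proxy among them, has its index in $B_w$. This gives (i). If $l\in Z$, then $X_l^*$ equals "?", so $x_l$ can enter $Q$ only if $l\in A_w$. This gives (ii). ∎

**Lemma 2.** *Suppose that (3) holds and there is no masking path. If $w$ is free in the admissible pattern $Z$, then $A_w\cap Z_w=\varnothing$.*

**Proof:** Otherwise there are $j\in Z\cap B_w$ and $l\in A_w\cap\mathrm{cl}(j)$.

Let $s=R_j$ if $R_j\in T_w$, and otherwise let $s$ be a child of $R_j$ in $T_w$. Define $t$ from $X_l$ in the same way. Join $s$ to $t$ by a bidirected path within $T_w$, of length zero if $s=t$. Add the edge $R_j\to s$ if $s\ne R_j$, and the edge $t\leftarrow X_l$ if $t\ne X_l$. The result is a collider path between $R_j$ and $X_l$ whose interior lies in $T_w$.

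By (3), every $a\in T_w$ has $M(a)\subseteq M(w)$ and so is free in $Z$. Every $R_i$ with $i\in\mathrm{cl}(j)\setminus\{j\}$ is forced in $Z$, because $j\in Z$. The interior contains none of these indicators, so the path is a masking path. This is a contradiction. ∎

**Lemma 3.** *For every nonempty admissible $Z$, the function $K_Z$ is determined by the functions $p(\cdot,W)$ with $W\prec Z$.*

**Proof:** A proper subset of $Z$ precedes $Z$, so eligibility is determined by these functions.

The probability in (4) is a sum of terms $p(v',W)$ over patterns $W$ that agree with $Z$ below $k$ and omit $k$. All such patterns precede $Z$.

Now let $w$ be old, and let $d$ be the smallest element of $Z\setminus Z_w$. We claim that $R_d$ strictly precedes $w$.

If $R_d$ were forced in $Z$, it would have an absorbing parent $R_i$ with $i\in Z$ and $i<d$. Minimality of $d$ would give $i\in Z_w$, and hence $d\in Z_w$, which is false. So $R_d$ is free, and $d\le k$ by the choice of $k$. This proves the claim when $w$ is later than $R_k$. When $w=R_k$, we have $k\in Z\cap B_w\subseteq Z_w$, so $d<k$ and the claim again holds.

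For eligible $v$ we have $p(v,Z_w)>0$. Hence $g_w(v,Z_w)$ is the ratio of two sums of terms $p(v',W)$, where each $W$ agrees with $Z_w$ on all indicators that precede $w$. By the claim, each such $W$ agrees with $Z$ below $d$ and omits $d$. Therefore $W\prec Z$. ∎

**Theorem 1.** *If $\mathcal G$ is nested and has no masking path, every law in its model satisfies (5). Consequently the full law is identified.*

**Proof:** Fix a nonempty admissible $Z$. If $v$ is ineligible, then $p(v,Z)=0$ by positivity, and $K_Z(v)=0$ by definition.

Let $v$ be eligible, and let $H$ be the event that the history of $R_k$ is as in $(v,Z)$. By absorption, each forced indicator equals zero with conditional probability one. The chain rule therefore gives

$$p(v,Z)=\Pr[H]\;g_{R_k}(v,Z)\prod_{\substack{w\text{ later than }R_k\\ w\text{ free}}}g_w(v,Z). \tag{6}$$

If one of the conditioning histories has probability zero, an earlier factor vanishes and both sides are zero.

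Consider $Z'=\mathrm{cl}(Z\cap\{1,\dots,k-1\})$. It is an admissible subset of $Z$ that agrees with $Z$ below $k$. It omits $k$ because $R_k$ is free. Eligibility gives $p(v,Z')>0$, so

$$\Pr[H,R_k=1]=\Pr[H]\{1-g_{R_k}(v,Z)\}>0 .$$

Substituting in (6),

$$p(v,Z)=\Pr[H,R_k=1]\prod_{w\ \rm old}\gamma_w(v,Z)\prod_{w\ \rm new}\gamma_w(v,Z). \tag{7}$$

Because $Z\cap B_w\subseteq Z_w\subseteq Z$, we have $Z_w\cap B_w=Z\cap B_w$. By Lemma 1(i), $\gamma_w(v,Z)=\gamma_w(v,Z_w)$. Thus the probability and the first product in (7) together equal $K_Z(v)$.

For new $w$, Lemma 2 gives $A_w\cap Z=\varnothing$. By Lemma 1(ii), the last product in (7) is a function $h(v_{-Z})$. Set $h(v_{-Z})=0$ if $v_{-Z}$ has no eligible completion. Then, for all $v$,

$$p(v,Z)=K_Z(v)\,h(v_{-Z}).$$

Summing over $v_Z$ and using (1) gives $p_{\rm obs}(v_{-Z},Z)=h(v_{-Z})\sum_{v_Z}K_Z(v)$, and (5) follows.

Finally, $p(\cdot,\varnothing)$ is observed. By Lemma 3, (5) and induction along $\prec$, the observed law determines $p(\cdot,Z)$ for every admissible $Z$. ∎

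## Appendix B. Nonidentification proofs and corollaries

The next construction uses a parity along the path, a standard device in completeness proofs (Shpitser and Pearl, 2006).

**Theorem 2.** *If any diagram $\mathcal G$ has a masking path, its model contains two distinct full laws with the same observed law. Both can be chosen positive at every $v$ and every admissible $Z$.*

**Proof:** Write the path as $R_j=w_0,w_1,\dots,w_m=X_l$. First suppose that every component of $V$ takes the values $\pm1$.

Give each indicator a nominal value $\widetilde R_k\in\{0,1\}$, and set

$$R_k=\widetilde R_k\prod_{i:\,R_i\Rightarrow R_k}R_i .$$

Absorption then holds. For $1\le i\le m$, let $\sigma_i=w_i$ if $w_i\in V$, and let $\sigma_i=2\widetilde R_k-1$ if $w_i=R_k$.

Let $N$ be the number of vertices in $V\cup R$, and let $0\le\varepsilon<1$. We construct mechanisms that respect $\mathcal G$ and give $(V,\widetilde R)$ the probability mass function

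$$2^{-N}\,(1+\varepsilon\,S\,\sigma_1\cdots\sigma_m), \tag{8}$$

where $S$ is either $1-R_j$ or $1-\widetilde R_j$. Study variables and nominal values not specified below are independent fair coins.

*Case 1: the path is $X_l\to R_j$.* Let $S=1-\widetilde R_j$, and give $(X_l,\widetilde R_j)$ the law $(1+\varepsilon S x_l)/4$. Generating $X_l$ first and then $\widetilde R_j$ gives (8).

*Case 2: any other path.* The first edge has an arrowhead at $w_1$, so there are two possibilities.

- If it is $R_j\to w_1$, let $S=1-R_j$. The mechanism of $w_1$ can read $S$ from $R_j$ or from $X_j^*$. By acyclicity, $S$ does not depend on $\sigma_1$.
- If it is $R_j\leftrightarrow w_1$, let a common unmeasured parent carry a fair coin $S$, and set $\widetilde R_j=1-S$.

If $m=1$, generate $\sigma_1$ with conditional mean $\varepsilon S$. This gives (8).

If $m\ge2$, the edges between interior vertices are bidirected, and the last edge is $w_{m-1}\leftrightarrow X_l$ or $w_{m-1}\leftarrow X_l$. Take independent fair signs $\xi_1,\dots,\xi_{m-1}$, with $\xi_i$ carried by a common unmeasured parent of $w_i$ and $w_{i+1}$. If the last edge is directed, $\xi_{m-1}$ is instead $X_l$ itself. Set

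$$\sigma_m=\xi_{m-1},\qquad \sigma_i=\xi_{i-1}\xi_i\quad(2\le i\le m-1),$$

and generate $\sigma_1$ with conditional mean $\varepsilon S\xi_1$. All coordinates of $(V,\widetilde R)$ other than $\sigma_1$ are independent and fair, and $\xi_1=\sigma_2\cdots\sigma_m$. Hence (8) holds.

Because (8) is positive, every $v$ and admissible $Z$ has positive probability. It remains to compare different values of $\varepsilon$.

*The observed law does not depend on $\varepsilon$.* Fix $\widetilde R$, which determines $R$ and $S$. If $S=0$, the term in $\varepsilon$ vanishes. If $S=1$, then $R_j=0$ and hence $R_l=0$. The observed data then do not involve $\sigma_m=X_l$, and summing over it cancels the term in $\varepsilon$.

*The full law depends on $\varepsilon$.* Take $Z=\mathrm{cl}(j)$. This pattern occurs exactly when $\widetilde R_j=0$ and $\widetilde R_k=1$ for all $k\notin Z$, and then $S=1$. The interior indicators of the path have indices outside $Z$, so their signs equal $1$. The remaining signs are fixed by $v$. Therefore $p(v,Z)$ equals its value at $\varepsilon=0$ multiplied by $1+\varepsilon$ or $1-\varepsilon$.

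For larger state spaces, divide each into two nonempty classes labeled $\pm1$. Generate the labels as above, and draw each value independently and uniformly within its class. Both conclusions are unchanged. ∎

**Corollary 1.** *Without absorbing edges, the full law is identified if and only if the reduced diagram has no collider path between any $R_j$ and $X_j$.*

**Proof:** The diagram is nested by case (a), and $\mathrm{cl}(j)=\{j\}$. Apply Theorems 1 and 2. ∎

**Corollary 2.** *Suppose that no indicator or proxy has a child in $V$, and no indicator has an unmeasured parent. The full law is identified if and only if neither obstruction in Section 5.1 is present.*

**Proof:** The diagram is nested by case (b). No indicator meets a bidirected edge. A masking path from $R_j$ is therefore either $X_l\to R_j$, or begins with $R_j\to R_k$ and ends at the next edge, $R_k\leftarrow X_l$. Apply Theorems 1 and 2. ∎

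**Corollary 3.** *Under dropout, the target law is identified if and only if there is no masking path.*

**Proof:** Sufficiency follows from case (c) and Theorem 1.

For necessity, take a masking path between $R_j$ and $X_l$. Every interior indicator $R_b$ has $b<j\le l$. If there is one, replace the path by its segment from the interior indicator closest to $X_l$. This is again a masking path, so we may assume that all interior vertices lie in $V$.

In the construction of Theorem 2, $\sigma_1\cdots\sigma_m$ is then a function of $V$. By (8), its expectation is $\varepsilon\Pr[S=1]$, where $\Pr[S=1]$ is positive and does not depend on $\varepsilon$. The target law thus varies with $\varepsilon$ while the observed law does not. ∎

**Remark.** Nestedness cannot simply be omitted from Theorem 1. Consider the diagram with edges

$$R_1\Rightarrow R_2,\qquad R_1\Rightarrow R_3,\qquad R_2\to R_4\leftarrow X_3,\qquad R_2\leftarrow U\to R_4 .$$

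It has no masking path, and it is not nested.

Let the $X_j$ be independent fair signs, and let $U$, $R_1$ and $C$ be independent fair bits, independent of the $X_j$. Set $R_2=R_1U$ and $R_3=R_1C$. Let $R_4=1$ with conditional probability $\{1+\varepsilon X_3\,I(R_2\ne U)\}/2$. The event $R_2\ne U$ occurs only when $R_1=0$, and $X_3$ is then missing. So the observed law does not depend on $\varepsilon$. However, $\Pr[R_4=1\mid R_1=0,X_3]=1/2+\varepsilon X_3/4$, so the full law is not identified.

## References

Bhattacharya R, Nabi R, Shpitser I, Robins JM (2019). Identification in missing data models represented by directed acyclic graphs. *Proceedings of UAI*. arXiv:1907.00241.

Chen YC (2022). Pattern graphs: a graphical approach to nonmonotone missing data. *Annals of Statistics* 50:129–146.

Guo A, Nabi R (2026). Weighting-based identification and estimation in graphical models of missing data. arXiv:2602.10969.

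Karvanen J, Tikka S (2024). Multiple imputation guided by full law and target law identifiability under the missing not at random assumption. arXiv:2410.18688.

Mohan K, Pearl J, Tian J (2013). Graphical models for inference with missing data. *Advances in Neural Information Processing Systems* 26.

Nabi R, Bhattacharya R, Shpitser I (2020). Full law identification in graphical models of missing data: completeness results. *Proceedings of ICML*, PMLR 119:7153–7163.

Nabi R, Bhattacharya R, Shpitser I, Robins JM (2025). Causal and counterfactual views of missing data models. *Statistica Sinica*. arXiv:2210.05558.

Proving nonidentifiability in causal inference and missing data problems by extending elementary constructions (2026). arXiv:2612.11242.

Robins JM (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7:1393–1512.

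Robins JM (1997). Non-response models for the analysis of non-monotone non-ignorable missing data. *Statistics in Medicine* 16:21–37.

Sadinle M, Reiter JP (2017). Itemwise conditionally independent nonresponse modelling for incomplete multivariate data. *Biometrika* 104:207–220.

Shpitser I (2016). Consistent estimation of functions of data missing non-monotonically and not at random. *Advances in Neural Information Processing Systems* 29.

Shpitser I, Pearl J (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *Proceedings of AAAI*.

Tian J, Pearl J (2002). A general identification condition for causal effects. *Proceedings of AAAI*.

Tikka S, Karvanen J (2024). Monotone missing data: a blessing and a curse. arXiv:2411.03848.

Young JG, Stensrud MJ, Tchetgen Tchetgen EJ, Hernán MA (2020). A causal framework for classical statistical estimands in failure-time settings with competing events. *Statistics in Medicine* 39:1199–1236. arXiv:1806.06136.
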